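\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{RHproblem}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The ``good'' Boussinesq equation]
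{The ``good'' Boussinesq equation:\\ a short proof of the long-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charlier, Lenells, and Wang on the long-time behavior of the ``good'' Boussinesq equation, with the same hypotheses and the same error term $O(t^{-1}\ln t)$. One explicit matrix turns the vector Riemann--Hilbert problem of the equation into a small-norm $\dbar$ problem with no jump contour. The derivative in the reconstruction formula is computed with this matrix frozen, so that it acts as a commutator. The argument also gives the asymptotics of the second component of the Boussinesq system.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35B40, 35Q15, 37K15.}

\noindent
{\small{\sc Keywords}: Boussinesq equation, long-time asymptotics, Riemann--Hilbert problem, $\dbar$ method.}

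\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The equation that Boussinesq \cite{B1872} proposed for long waves in shallow water is linearly ill-posed. Changing the sign of its fourth-order term gives the well-posed, or ``good'', version, which after a shift and a rescaling reads
\begin{equation}\label{boussinesq}
u_{tt}+\frac43(u^2)_{xx}+\frac13u_{xxxx}=0.
\end{equation}
Both versions are integrable by means of a third-order Lax operator \cite{Z1974,DTT1982}, and the long-time behavior of the Boussinesq equation appears in Deift's list of open problems \cite{D2008}.

Charlier and Lenells \cite{CL} represented the solution of \eqref{boussinesq} through a Riemann--Hilbert (RH) problem on six rays. From this representation, Charlier, Lenells, and Wang \cite{CLW} obtained the asymptotics of $u$ along rays $x/t=\text{const}$ by the method of Deift and Zhou \cite{DZ1993}. They split three spectral functions into analytic parts and remainders, transform the RH problem three times, insert local parametrices, and solve a singular integral equation in a weighted $L^3$ space. Since $u$ is the $x$-derivative of a coefficient of the RH solution, every one of these steps also has to be differentiated in $x$.

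Related equations are treated in \cite{CL3x3,WZ2022}. More recently, Wang and Zhu \cite{WZ} applied the $\dbar$ steepest descent method to the modified Boussinesq equation, for rougher data and with errors of order $t^{-3/4}$. They separate a mixed RH--$\dbar$ problem into an RH problem and a $\dbar$ problem. Their estimates do not by themselves give the result of \cite{CLW}, because the Miura map \cite{CLmiura} between the two equations contains a derivative. (The introduction of \cite{WZ} mentions a further $\dbar$ study of the good Boussinesq equation, which we have not been able to consult.)

Here we reprove the theorem of \cite{CLW}. We take from the literature only the RH representation of \cite{CL}, which is also the starting point of \cite{CLW}, and classical formulas for special functions. Three things make the proof short.
\begin{enumerate}[$(1)$]
\item The jumps on all six rays are removed at once, by a matrix that only has to be written down in one sector. No analytic approximation is made, no new contour appears, and the origin needs no separate estimate.
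\item What remains is an integral equation with an absolutely integrable kernel, which is small in the supremum norm. We apply it to the vector solution supplied by \cite{CL}. Thus we need no singular integral operators, no auxiliary matrix RH problem, and no uniqueness theorem.
\item The transformation is built for one point $(x,t)$ and is then reused at nearby points, without moving the critical point. None of its ingredients is ever differentiated in $x$ or $t$.
\end{enumerate}

Several ingredients are borrowed. The $\dbar$ steepest descent method is due to McLaughlin and Miller \cite{MM2006}. Its use for long-time asymptotics, with a reflection coefficient extended as $r(\re k)$ times an angular factor, is due to Dieng, McLaughlin, and Miller \cite{DM2008,DMM2019}. The parabolic cylinder model goes back to Its \cite{I1981}. The diagonal matrix $\Delta$ of Section \ref{transsec} is that of \cite{CLW}, where the symmetries and the identity $1+\omega+\omega^2=0$ at the origin are also exploited. Point (3) rests on the fact, familiar from the dressing method \cite{ZS1974}, that translations in $x$ and $t$ act on the spectral data by conjugation.

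Section \ref{mainsec} states the theorem and Section \ref{overviewsec} recalls the RH problem. The transformation is constructed in Sections \ref{transsec} and \ref{localsec}, the $\dbar$ problem is estimated in Section \ref{smallsec}, and the proof is concluded in Section \ref{finalsec}. The model problem is solved in the appendix.

\section{Main result}\label{mainsec}
We work with the following first-order form of \eqref{boussinesq}:
\begin{equation}\label{system}
u_t=v_x,\qquad v_t+\frac13u_{xxx}+\frac43(u^2)_x=0.
\end{equation}
A \emph{Schwartz class solution} is a smooth real solution $\{u,v\}$ on $\R\times[0,\infty)$ such that $u(\cdot,t)$ and $v(\cdot,t)$ stay bounded in the Schwartz space $\mathcal S(\R)$ on bounded time intervals. Its initial data are denoted by $u_0,v_0$.

\subsection{Definition of the spectral functions}
Put $\omega=e^{2\pi i/3}$, $\cL(k)=\diag(\omega k,\omega^2k,k)$, and
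\[
\mathsf U(x,k)=P(k)^{-1}\begin{pmatrix}0&0&0\\0&0&0\\-v_0-u_{0x}&-2u_0&0\end{pmatrix}P(k),
\qquad
P(k)=\begin{pmatrix}\omega&\omega^2&1\\ \omega^2k&\omega k&k\\ k^2&k^2&k^2\end{pmatrix}.
\]
With the notation $e^{x\widehat\cL}F=e^{x\cL}Fe^{-x\cL}$, the eigenfunctions $X,X^A$ and the scattering matrices $s,s^A$ of \cite{CL} are given by
\begin{align*}
X(x,k)&=I-\int_x^\infty e^{(x-y)\widehat\cL}(\mathsf UX)(y,k)\,dy, &
s(k)&=I-\int_\R e^{-y\widehat\cL}(\mathsf UX)(y,k)\,dy,\\
X^A(x,k)&=I+\int_x^\infty e^{(y-x)\widehat\cL}(\mathsf U^TX^A)(y,k)\,dy, &
s^A(k)&=I+\int_\R e^{y\widehat\cL}(\mathsf U^TX^A)(y,k)\,dy.
\end{align*}
The reflection coefficients are $r_1=s_{12}/s_{11}$ on $(0,\infty)$ and $r_2=s^A_{12}/s^A_{11}$ on $(-\infty,0)$.

\subsection{Statement of the main result}
For $j=1,\dots,6$, let $D_j$ be the open sector $(j-1)\pi/3<\arg k<j\pi/3$.

\begin{assumption}[No solitons]\label{ass1}
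The function $s_{11}$ has no zeros in $\bar D_1\setminus\{0\}$, and $s_{11}^A$ has none in $\bar D_4\setminus\{0\}$.
\end{assumption}

\begin{assumption}[Genericity at the origin]\label{ass2}
Both $k^2s_{11}(k)$ and $k^2s^A_{11}(k)$ have nonzero limits as $k\to0$.
\end{assumption}

Under these assumptions $r_1$ is continuous on $[0,\infty)$, $|r_1(0)|=1$, and $r_1$ vanishes at infinity (Proposition \ref{CLprop}). Hence
\[
\zeta_0=2\max\{k\ge0:|r_1(k)|=1\}
\]
is well defined, and $|r_1|<1$ on $(\zeta_0/2,\infty)$.

\begin{theorem}[Long-time asymptotics for \eqref{system}]\label{mainth}
Let $\{u,v\}$ be a Schwartz class solution of \eqref{system} whose initial data satisfy Assumptions \ref{ass1} and \ref{ass2}. Set $\zeta=x/t$, $k_0=\zeta/2$, $\nu=-\frac1{2\pi}\ln(1-|r_1(k_0)|^2)$, and
\begin{align*}
\phi={}&\frac{19\pi}{12}+\nu\ln\big(6\sqrt3\,tk_0^2\big)-\sqrt3\,k_0^2t-\arg r_1(k_0)-\arg\Gamma(i\nu)\\
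&+\frac1\pi\int_{k_0}^\infty\ln\left|\frac{s-k_0}{s-\omega k_0}\right|d\ln(1-|r_1(s)|^2).
\end{align*}
Then, as $t\to\infty$, uniformly for $\zeta$ in compact subsets of $(\zeta_0,\infty)$,
\begin{align}
u(x,t)&=-\frac{3^{5/4}k_0\sqrt\nu}{\sqrt{2t}}\sin\phi+O\Big(\frac{\ln t}t\Big),\label{uas}\\
v(x,t)&=\frac{3^{5/4}k_0^2\sqrt\nu}{\sqrt{2t}}\sin\phi+O\Big(\frac{\ln t}t\Big).\label{vas}
\end{align}
The leading terms are read as zero when $r_1(k_0)=0$.
\end{theorem}

Formula \eqref{uas} is the main theorem of \cite{CLW}. A formula for $v$ was left out there because of the estimates of $t$-derivatives that it would require. Here the two formulas have the same proof.

A Schwartz class solution of \eqref{boussinesq} with $\int_\R u_t(x,0)\,dx=0$ gives one of \eqref{system} with $v=\int_{-\infty}^xu_t\,dx'$ \cite[Lemma 2.8]{CL}. Hence the theorem has the following consequence.

\begin{corollary}[Long-time asymptotics for \eqref{boussinesq}]
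Formula \eqref{uas} holds for every such solution of \eqref{boussinesq} for which $u(\cdot,0)$ and $v(\cdot,0)$ satisfy Assumptions \ref{ass1} and \ref{ass2}.
\end{corollary}

\begin{remark}[The asymptotic sector]
According to the final version of \cite[Theorem 2.3]{CL}, the two assumptions force $|r_1|<1$ on $(0,\infty)$, so that $\zeta_0=0$. The proof below does not use this.
\end{remark}

\subsection{Notation}
\begin{enumerate}[$-$]
\item We fix a compact set $\mathcal I\subset(\zeta_0,\infty)$ and assume that $\zeta\in\mathcal I$ and that $t$ is large. Constants $C$, and those implied by $O(\cdot)$, depend only on $\mathcal I$ and the initial data, except in statements about $k\to\infty$ at fixed $(x,t)$.
\item $\Sigma_j$ is the open ray $\arg k=(j-1)\pi/3$, oriented outwards, and $\Sigma=\R\cup\omega\R\cup\omega^2\R$. Subscripts $+$ and $-$ denote boundary values from the left and right. We put $k_j=\omega^jk_0$ and $\Sigma'=\Sigma\setminus\{0,k_0,k_1,k_2\}$.
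\item For $k\in\bar D_1\setminus\{k_0\}$ we write
\[
\rho=|k-k_0|,\qquad L=1+\ln^+(1/\rho),\qquad z=\lambda(k_0-k),\qquad \lambda=3^{1/4}\sqrt{2t}.
\]
Powers of $z$ are taken with $-\pi\le\arg z\le0$.
\item We fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\begin{equation}\label{cutoffs}
\chi_L=\eta\big(\tfrac8\pi|\arg z|\big),\qquad \chi_R=\eta\big(8-\tfrac8\pi|\arg z|\big),\qquad \chi=\eta\big(8|k-k_0|/k_0\big).
\end{equation}
Thus $\chi_L$ and $\chi_R$ equal $1$ on the real axis to the left and right of $k_0$, respectively, and each is supported in a wedge of opening $\pi/4$ with vertex $k_0$.
\item $\dbar=\partial/\partial\bar k$ is taken pointwise off $\Sigma$, unless distributions are mentioned. With $dA$ the area measure on $\C$,
\[
\cC f(k)=\frac1\pi\int\frac{f(s)}{k-s}\,dA(s),\qquad \|f\|_1=\int|f|\,dA,\qquad \|f\|_*=\sup_{k\in\C}\int\frac{|f(s)|}{|k-s|}\,dA(s).
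\]
\end{enumerate}

\section{Overview of the proof}\label{overviewsec}
Let $\Theta=x\cL+t\cL^2$ and $\theta(k)=i\sqrt3(tk^2-xk)$. Then $\Theta_{22}-\Theta_{11}=\theta(k)$, $\Theta_{33}-\Theta_{22}=\theta(\omega k)$, and
\begin{equation}\label{theta}
\theta(k)=\frac{iz^2}2-i\sqrt3\,k_0^2t,\qquad \re\theta(k)=2\sqrt3\,t\,(k_0-\re k)\im k.
\end{equation}
Let
\[
\cA=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
\cB=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
Define $J(k)$ on $\Sigma_1$ and $\Sigma_2$, respectively, as
\[
\begin{pmatrix}1&-r_1(k)&0\\ \overline{r_1(k)}&1-|r_1(k)|^2&0\\0&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0&0\\0&1-|r_2(\omega k)|^2&-\overline{r_2(\omega k)}\\0&r_2(\omega k)&1\end{pmatrix},
\]
and on the other four rays by $J(k)=\cA J(\omega k)\cA^{-1}$.

\begin{RHproblem}[RH problem for $n$]\label{RHn}
Find a bounded analytic row vector $n(x,t,\cdot):\C\setminus\Sigma\to\C^{1\times3}$, extending continuously from each $D_j$ to $\bar D_j\setminus\{0\}$, such that $n_+=n_-e^\Theta Je^{-\Theta}$ on $\Sigma\setminus\{0\}$ and $n\to n_\infty:=(\omega,\omega^2,1)$ as $k\to\infty$.
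\end{RHproblem}

The next proposition collects what we use from \cite[Theorems 2.3 and 2.6]{CL}, the latter applied on finite time intervals. The vector $n$ is $n_\infty M$, where $M$ is the matrix solution constructed there; see \cite[Section 2.3]{CL}. The proposition contains no estimate for large $t$.

\begin{proposition}[\cite{CL}]\label{CLprop}
Under the hypotheses of Theorem \ref{mainth}, the following hold.
\begin{enumerate}[$(a)$]
\item The functions $r_1$ and $r_2$ extend smoothly to $[0,\infty)$ and $(-\infty,0]$, and they decay rapidly together with all their derivatives. Moreover, $r_1(0)=\omega$ and $r_2(0)=1$.
\item RH problem \ref{RHn} has a family of solutions $n(x,t,\cdot)$, $(x,t)\in\R\times[0,\infty)$, for which $p(x,t)=\lim_{k\to\infty}k(n_3(x,t,k)-1)$ exists and
\begin{equation}\label{recover}
u=-\tfrac32\,\partial_xp,\qquad v=-\tfrac32\,\partial_tp.
\end{equation}
\end{enumerate}
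\end{proposition}

\subsection{Strategy}
Fix $(x,t)$. We shall construct a bounded invertible matrix $Q(k)$, smooth but not analytic off $\Sigma$, which satisfies
\begin{equation}\label{Qjump}
Q_-=e^\Theta Je^{-\Theta}Q_+\qquad\text{on }\Sigma'.
\end{equation}
Then $N=nQ$ has no jumps, and $\dbar N=NW$ with $W=Q^{-1}\dbar Q$. The matrix $W$ will be small in the norms $\|\cdot\|_1$ and $\|\cdot\|_*$.

To compute the derivatives in \eqref{recover}, take $m=1$ for $u$ and $m=2$ for $v$. For $h\in[-1,1]$, let $n_h$ and $p_h$ denote $n$ and $p$ at $(x+h,t)$ if $m=1$, and at $(x,t+h)$ if $m=2$. For a \emph{matrix} function $F(k)$, write
\begin{equation}\label{shift}
F_h=e^{h\cL^m}Fe^{-h\cL^m},\qquad\text{so that}\qquad\partial_hF_h=[\cL^m,F_h].
\end{equation}
The jump matrix of $n_h$ is $(e^\Theta Je^{-\Theta})_h$, and $\cL$ is analytic. Therefore
\begin{equation}\label{Nh}
N_h:=n_hQ_h\ \text{ is continuous across $\Sigma'$},\qquad \dbar N_h=N_hW_h\ \text{ off $\Sigma$}.
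\end{equation}
Here $k_0$, $\nu$, $Q$, and $W$ belong to the fixed point $(x,t)$ and do not vary with $h$.

\subsection{Symmetry}
Call a matrix function $F$ on $\C\setminus\Sigma$ \emph{symmetric} if
\[
F(k)=\cA F(\omega k)\cA^{-1}=\cB\overline{F(\bar k)}\cB.
\]
Products of symmetric functions are symmetric, and so are $e^{\pm\Theta}$ and $e^{h\cL^m}$. The group generated by $k\mapsto\omega k$ and $k\mapsto\bar k$ permutes the six sectors simply transitively, and $\cA^3=\cB^2=(\cB\cA)^2=I$. Hence every function $F$ on $D_1$ has a unique symmetric extension. Its boundary values from the two neighboring sectors are
\begin{equation}\label{reflect}
F_-=\cB\overline{F_+}\cB\ \text{ on }\Sigma_1,\qquad F_+=\cB'\overline{F_-}\cB'\ \text{ on }\Sigma_2,
\end{equation}
where $\cB'=\cB\cA$ interchanges the indices $2$ and $3$. For a symmetric $Q$, it suffices to verify \eqref{Qjump} on $\Sigma_1$ and $\Sigma_2$.

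\section{Transformation of the RH problem}\label{transsec}
In this section we construct a solution $T$ of \eqref{Qjump} from two factors. It will agree with $Q$ away from the critical points $k_j$.

\subsection{The diagonal factor}
Let $\ell=\ln(1-|r_1|^2)$. This function is smooth and rapidly decaying on $[\frac12\min\mathcal I,\infty)$. Define
\[
\delta(k)=\exp\bigg(\frac1{2\pi i}\int_{k_0}^\infty\frac{\ell(s)\,ds}{s-k}\bigg),\qquad
\Delta(k)=\diag\bigg(\frac{\delta(k)}{\delta(\omega^2k)},\frac{\delta(\omega k)}{\delta(k)},\frac{\delta(\omega^2k)}{\delta(\omega k)}\bigg).
\]
Since $2\ln|\delta|$ is, up to sign, a Poisson integral of the bounded function $\ell$, we have $|\Delta^{\pm1}|\le C$. Since $\overline{\delta(\bar k)}=1/\delta(k)$, the matrix $\Delta$ is symmetric. It has determinant $1$ and is analytic off the three half-lines $\omega^j[k_0,\infty)$, and $k(\Delta-I)$ has a limit as $k\to i\infty$. By the Plemelj formula, $\Delta$ has continuous boundary values on $(k_0,\infty)$, where
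\begin{equation}\label{Deltajump}
\Delta_+=\diag(e^\ell,e^{-\ell},1)\,\Delta_-.
\end{equation}

\begin{lemma}\label{glemma}
Let $g=e^{-\theta}\Delta_{22}/\Delta_{11}$ and $g_0=e^{i\gamma}z^{2i\nu}e^{-iz^2/2}$, where
\[
\gamma=\sqrt3\,k_0^2t-\nu\ln\big(6\sqrt3\,tk_0^2\big)-\frac1\pi\int_{k_0}^\infty\ln\left|\frac{s-k_0}{s-\omega k_0}\right|d\ell(s).
\]
Then $(g/g_0)^{\pm1}=1+O(\rho L)$ for $k\in D_1$ with $\rho\le k_0/4$.
\end{lemma}

\begin{proof}
Integration by parts gives, with principal branches,
\[
\delta(k)=(k_0-k)^{-i\nu}e^{iH(k)},\qquad H(k)=\frac1{2\pi}\int_{k_0}^\infty\ln(s-k)\,d\ell(s).
\]
Moreover,
\[
|H(k)-H(k_0)|\le\int_0^\infty\Big|\ln\Big(1-\frac{k-k_0}y\Big)\Big|\,|\ell'(k_0+y)|\,dy\le C\rho L.
\]
Indeed, the range $y\le2\rho$ contributes $O(\rho)$ by scaling, and the logarithm is $O(\rho/y)$ on the rest. Now $g=e^{-\theta}\delta(k)^{-2}\delta(\omega k)\delta(\omega^2k)$. The product of the last two factors is analytic near $k_0$ and equals
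\[
(3k_0^2)^{-i\nu}\exp\bigg(\frac i\pi\int_{k_0}^\infty\ln|s-\omega k_0|\,d\ell(s)\bigg)e^{O(\rho)}.
\]
It remains to insert \eqref{theta} and $(k_0-k)^{2i\nu}=(2\sqrt3\,t)^{-i\nu}z^{2i\nu}$.
\end{proof}

\subsection{Removal of the jumps}
On $\bar D_1\setminus\{k_0\}$, define
\[
a=r_1(\re k)\chi_L,\qquad
b=-\overline{r_2(\re(\omega k))}\,\eta\Big(\frac{4\im(\omega k)}{k_0}\Big),\qquad
d=-\frac{\overline{r_1(\re k)}}{1-|r_1(\re k)|^2}\,\chi_R,
\]
with $d=0$ where $\chi_R=0$. We also need a function $c$ equal to $ab+\bar b$ on $\Sigma_1$ and to $\bar a$ on $\Sigma_2$. We obtain it by interpolating in the angle:
\[
c(ye^{i\alpha})=\Big(1-\frac{3\alpha}\pi\Big)(ab+\bar b)(y)+\frac{3\alpha}\pi\,\bar a(ye^{i\pi/3}),\qquad y\ge0,\quad0\le\alpha\le\frac\pi3.
\]
By Proposition \ref{CLprop}$(a)$, the two prescribed values agree at the origin:
\[
(ab+\bar b)(0)=-\omega-1=\bar\omega=\bar a(0).
\]
Hence $y^{-1}\partial_\alpha c$ is bounded, and so is the gradient of $c$. Note also that $b(y)=0$ for $y\ge k_0/\sqrt3$ and that $a(ye^{i\pi/3})=0$ for $y\ge(\sqrt3-1)k_0$. Thus $c=0$ for $|k|\ge3k_0/4$. Since $\im(\omega k)>k_0/2$ for $\rho\le k_0/4$, it follows that
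\begin{equation}\label{bc}
b=c=0\qquad\text{for }\rho\le k_0/4.
\end{equation}
Let $U$ be the symmetric function given in $D_1$ by the first of the formulas
\[
U=\begin{pmatrix}1&a&c\\ d&1&b\\0&0&1\end{pmatrix},\qquad T=e^\Theta Ue^{-\Theta}\Delta,
\]
and define $T$ by the second. The supports of $a$ and $d$ in $D_1$ are disjoint, so $\det T=1$.

\begin{lemma}\label{jumplemma}
On $\Sigma'$ we have $T_-=e^\Theta Je^{-\Theta}T_+$.
\end{lemma}

\begin{proof}
We check that $JU_+\Delta_+\Delta_-^{-1}=U_-$ on $\Sigma_1\setminus\{k_0\}$ and $\Sigma_2$, using \eqref{reflect}. On $(0,k_0)$, where $\Delta$ has no jump, we have $a=r_1$, $d=0$, and $c=r_1b+\bar b$. Hence
\[
JU_+=\begin{pmatrix}1&0&c-r_1b\\ \bar r_1&1&b+\bar r_1(c-r_1b)\\0&0&1\end{pmatrix}
=\begin{pmatrix}1&0&\bar b\\ \bar a&1&\bar c\\0&0&1\end{pmatrix}=U_-.
\]
On $(k_0,\infty)$ we have $a=b=c=0$ and $d=-\bar r_1e^{-\ell}$. By \eqref{Deltajump},
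\[
JU_+\Delta_+\Delta_-^{-1}=\begin{pmatrix}e^{-\ell}&-r_1&0\\0&e^\ell&0\\0&0&1\end{pmatrix}\diag(e^\ell,e^{-\ell},1)
=\begin{pmatrix}1&\bar d&0\\0&1&0\\0&0&1\end{pmatrix}=U_-.
\]
On $\Sigma_2$, where $\Delta$ has no jump, we have $b=-\overline{r_2(\omega k)}$, $c=\bar a$, and $d=0$. Hence
\[
JU_+=\begin{pmatrix}1&0&0\\0&1-|b|^2&b\\0&-\bar b&1\end{pmatrix}
\begin{pmatrix}1&\bar c&\bar a\\0&1&0\\0&\bar b&1\end{pmatrix}
=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}=U_-.\qedhere
\]
\end{proof}

\begin{lemma}\label{Tlemma}
For $|h|\le1$ we have $|T_h^{\pm1}|\le C$. If moreover $k\in D_1$ and $\rho\ge k_0/8$, then
\[
|T_h-\Delta|+|\dbar T_h|\le C(1+|k|)^{-7}\big(e^{-t\rho\im k}+e^{-tk_0\im(\omega k)}\big).
\]
\end{lemma}

\begin{proof}
In $D_1$, the nonzero entries of $T\Delta^{-1}-I$ are
\[
ae^{-\theta(k)},\qquad de^{\theta(k)},\qquad be^{-\theta(\omega k)},\qquad ce^{-\theta(k)-\theta(\omega k)}.
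\]
There $\re k\ge|k|/2$ and $\re(\omega k)\le-|k|/2$. Hence $a,b,c,d$ are bounded, and for $\rho\ge k_0/8$ they and their gradients are $O((1+|k|)^{-7})$. By \eqref{theta},
\begin{equation}\label{signs}
\begin{aligned}
\re\theta(k)&\ge2t\rho\im k&&\text{on }\supp\chi_L,&\qquad \re\theta(k)&\ge0&&\text{on }\supp c,\\
-\re\theta(k)&\ge2t\rho\im k&&\text{on }\supp\chi_R,&\re\theta(\omega k)&\ge t(2k_0+|k|)\im(\omega k)&&\text{on }D_1.
\end{aligned}
\end{equation}
As $\det T=1$, this proves the lemma for $h=0$. It also proves it for $|k|\le2k_0$, where $e^{\pm h\cL^m}$ is bounded.

For $|k|\ge2k_0$ we have $a=c=0$ and $\rho\ge|k|/2$. Passing from $T$ to $T_h$ adds $i\sqrt3\,h(-k)^m$ to the function $\theta(k)$, and so changes its real part by at most $C(1+|k|)|\im k|$. For large $t$, this is at most half of each lower bound in the second line of \eqref{signs}.
\end{proof}

\section{Local parametrix at $k_0$}\label{localsec}
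Near $k_0$, the angular cutoffs make $\dbar T$ as large as $1/\rho$. We cancel this singularity with the model solution of Lemma \ref{modellemma}, taken with
\[
q=e^{i\gamma}r_1(k_0),\qquad z=\lambda(k_0-k).
\]
We regard the matrices $S$, $B$, and $W^0$ of that lemma as upper left blocks of $3\times3$ matrices, with $S_{33}=1$ and all other new entries zero. The equation $\dbar S=-W^0S$ keeps its form when $\dbar$ is taken with respect to $k$ on both sides. By \eqref{beta} and the definitions of $\gamma$ and $\phi$,
\begin{equation}\label{betaphi}
\omega^2\bar\beta=\sqrt\nu\,e^{i\phi}.
\end{equation}

Let $\tilde S$ and $G$ be the symmetric functions given in $D_1$ by
\[
\tilde S=I+\chi(S-I),\qquad G=\chi B/z,
\]
and set $Q=T\tilde S$. Where $\chi=1$ we have $\det\tilde S=1$, and elsewhere $\tilde S=I+O(t^{-1/2})$. Hence $|\tilde S^{\pm1}|\le C$. By Lemma \ref{modellemma}$(b)$ and \eqref{reflect}, $\tilde S$ is continuous across $\Sigma'$. Lemmas \ref{jumplemma} and \ref{Tlemma} now show that $Q$ satisfies \eqref{Qjump}, that $Q_h$ is bounded, and that
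\begin{equation}\label{Qinfty}
Q_h=\Delta+O(k^{-2}),\qquad k\to\infty.
\end{equation}

All errors will be controlled by the single function
\[
w=(1+|k|)^{-3}\big(t^{-1}+e^{-t\rho\im k}+e^{-tk_0\im(\omega k)}+Le^{-t\rho^2}\big),\qquad k\in D_1,
\]
which we extend to $\C\setminus\Sigma$ by $w(k)=w(\omega k)=w(\bar k)$.

\begin{lemma}\label{Wlemma}
The matrix $W=Q^{-1}\dbar Q$ has the form $W=\dbar G+\cE$, where
\[
|\partial_h^l\cE_h|\le Cw,\qquad|h|\le1,\quad l=0,1,2.
\]
\end{lemma}

\begin{proof}
By \eqref{shift}, each $h$-derivative costs at most a factor $C(1+|k|)^2$. By symmetry, it is therefore enough to show that $|\cE_h|\le C(1+|k|)^{-4}w$ in $D_1$. For $\rho\ge k_0/4$ we have $\cE_h=T_h^{-1}\dbar T_h$, and Lemma \ref{Tlemma} applies.

Let $\rho\le k_0/4$. Here $e^{\pm h\cL^m}$ is bounded, so we may take $h=0$. Put $V=T^{-1}\dbar T$. By \eqref{bc} and the disjointness of the supports of $a$ and $d$, the only nonzero entries of $V$ are $V_{12}=g\,\dbar a$ and $V_{21}=g^{-1}\dbar d$. Thus
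\[
(V-W^0)_{12}=\tfrac12\,g\,r_1'(\re k)\chi_L+\big(g\,r_1(\re k)-g_0\,r_1(k_0)\big)\dbar\chi_L.
\]
Since $|g|\le Ce^{-\re\theta}$, the first term is $O(e^{-t\rho\im k})$ by \eqref{signs}. On the support of $\dbar\chi_L$ we have $|\dbar\chi_L|\le C/\rho$ and $\re\theta=\sqrt3\,t\rho^2|\sin(2\arg z)|\ge t\rho^2$. So the second term is $O(Le^{-t\rho^2})$ by Lemma \ref{glemma}. The $(21)$-entry is given by the same formula with $g,g_0,r_1,\chi_L$ replaced by $g^{-1},g_0^{-1},-\bar r_1e^{-\ell},\chi_R$, and it obeys the same bounds. Hence $V-W^0=O(w)$.

Finally, $\dbar S=-W^0S$ gives
\[
W=\tilde S^{-1}\big[\chi(V-W^0)S+(1-\chi)V+(S-I)\dbar\chi\big].
\]
The first term in brackets has just been estimated, and the second is $O(w)$ by Lemma \ref{Tlemma}. On the support of $\dbar\chi$ we have $|z|\ge\lambda k_0/8$, and therefore $\tilde S^{-1}(S-I)=B/z+O(t^{-1})$. Thus the third term contributes $\dbar G+O(t^{-1})$.
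\end{proof}

\section{A small-norm $\dbar$ problem}\label{smallsec}

\begin{lemma}\label{wlemma}
We have $\|w\|_1\le Ct^{-1}\ln t$ and $\|w\|_*\le Ct^{-1/2}\ln t$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to integrate over $D_1$. The first term of $w$ has integral $O(t^{-1})$. So does the third, as one sees by integrating first in $\im(\omega k)$. In polar coordinates about $k_0$, the second contributes at most
\[
C\int_0^\infty\!\!\int_0^\pi e^{-t\rho^2\sin\alpha}\,d\alpha\,\frac{\rho\,d\rho}{(1+\rho)^3}
\le C\int_0^\infty\frac{\rho\,d\rho}{(1+t\rho^2)(1+\rho)^3}\le C\,\frac{\ln t}t.
\]
The fourth contributes $O(t^{-1}\ln t)$, by scaling and the inequality
\begin{equation}\label{Lbound}
L\le\ln t+\ln^+\big(1/(\sqrt t\rho)\big).
\end{equation}

In the integral defining $\|w\|_*$, the region $|s-k|\ge t^{-1/2}$ contributes at most $t^{1/2}\|w\|_1$. On the remaining disk we use $w\le4L$ and \eqref{Lbound}. After rescaling by $\sqrt t$, its contribution is at most $Ct^{-1/2}(\ln t+\|\ln^+(1/|\cdot|)\|_*)$. The last norm is finite by H\"older's inequality.
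\end{proof}

The function $\dbar G$ is $O(t^{-1/2})$ and is supported in a fixed bounded set. Lemmas \ref{Wlemma} and \ref{wlemma} therefore give, for $|h|\le1$ and $l=0,1,2$,
\begin{equation}\label{norms}
\|\partial_h^l\cE_h\|_1\le C\frac{\ln t}t,\qquad
\|\partial_h^lW_h\|_1\le\frac C{\sqrt t},\qquad
\|\partial_h^lW_h\|_*\le C\frac{\ln t}{\sqrt t}.
\end{equation}
The case $l=2$ only serves to show that $h\mapsto W_h$ is continuously differentiable in both norms.

\begin{lemma}\label{Nlemma}
The map $h\mapsto N_h$ is continuously differentiable with values in $L^\infty(\C)$, and
\begin{equation}\label{Nbound}
\|N_h-n_\infty\|_\infty+\|\partial_hN_h\|_\infty\le Ct^{-1/2}\ln t.
\end{equation}
Moreover,
\begin{equation}\label{moment}
p_h=\frac1\pi\int(N_hW_h)_3\,dA-\lim_{k\to i\infty}k(\Delta_{33}-1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $h$. The function $N_h=n_hQ_h$ is bounded, although we do not yet have a uniform bound. By Lemma \ref{Wlemma}, $f=N_hW_h$ belongs to $L^1\cap L^3$. Hence $\cC f$ is bounded and continuous, and $\dbar\cC f=f$ in the sense of distributions. By \eqref{Nh} and Weyl's lemma, $N_h-\cC f$ is analytic in each $D_j$. It is also bounded and continuous across $\Sigma'$. By the theorems of Morera, Riemann, and Liouville, it is constant.

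Since $f=O(k^{-3})$, we have $k\,\cC f(k)\to\frac1\pi\int f\,dA$ as $k\to\infty$. Indeed, the disk $|s-k|<|k|/2$ contributes $O(k^{-1})$, and dominated convergence applies outside it. Letting $k\to i\infty$ and using \eqref{Qinfty}, we find that the constant is $n_\infty$ and that \eqref{moment} holds.

We have shown that $N_h=n_\infty+K_hN_h$, where $K_hF=\cC(FW_h)$. By \eqref{norms}, $K_h$ is a continuously differentiable family of operators on $L^\infty(\C)$ with $\|K_h\|+\|\partial_hK_h\|\le Ct^{-1/2}\ln t$. For large $t$ we thus have
\[
N_h=(I-K_h)^{-1}n_\infty,\qquad\partial_hN_h=(I-K_h)^{-1}(\partial_hK_h)N_h,
\]
and \eqref{Nbound} follows.
\end{proof}

\section{Asymptotics of $u(x,t)$ and $v(x,t)$}\label{finalsec}
The last term in \eqref{moment} does not depend on $h$. Differentiating at $h=0$ and using \eqref{shift}, \eqref{norms}, and \eqref{Nbound}, we obtain
\begin{equation}\label{dp}
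\partial_hp_h\big|_{h=0}=\frac1\pi\int\big(n_\infty[\cL^m,\dbar G]\big)_3\,dA+O\Big(\frac{\ln t}t\Big).
\end{equation}
Since $\cB\bar B\cB=B$, the symmetric function $G$ is given in the whole plane by
\[
G(k)=\sum_{j=0}^2\frac{\chi(\omega^{-j}k)}{\lambda(k_j-k)}R_j,\qquad R_j=\omega^j\cA^{-j}B\cA^j.
\]
Apply the Cauchy--Pompeiu formula $F(k_j)=\cC(\dbar F)(k_j)$ to the smooth, compactly supported function $F(k)=\chi(\omega^{-j}k)[\cL(k)^m,R_j]$. Summing over $j$ gives
\[
\frac1\pi\int[\cL^m,\dbar G]\,dA=\frac1\lambda\sum_{j=0}^2[\cL(k_j)^m,R_j].
\]
The third columns of $R_0$, $R_1$, $R_2$ are $0$, $(\omega\bar\beta,0,0)^T$, $(0,\omega^2\beta,0)^T$. Furthermore, $\cL(k_1)=k_0\diag(\omega^2,1,\omega)$ and $\cL(k_2)=k_0\diag(1,\omega,\omega^2)$. Hence the main term in \eqref{dp} equals
\[
\frac{(\omega^{2m}-\omega^m)k_0^m}\lambda\,(\omega^2\bar\beta-\omega\beta)
=\frac{i\sqrt3\,(-k_0)^m}\lambda\cdot2i\sqrt\nu\sin\phi,
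\]
where we used \eqref{betaphi}. Since $\lambda=3^{1/4}\sqrt{2t}$, we conclude that
\[
-\frac32\,\partial_hp_h\big|_{h=0}=\frac{3^{5/4}(-k_0)^m\sqrt\nu}{\sqrt{2t}}\sin\phi+O\Big(\frac{\ln t}t\Big)
\]
uniformly for $\zeta\in\mathcal I$. By \eqref{recover}, the left-hand side is $u(x,t)$ for $m=1$ and $v(x,t)$ for $m=2$. Theorem \ref{mainth} is proved.\qed

\appendix
\section{Exact solution of the model problem}
The following lemma is a $\dbar$ form of the parabolic cylinder model of \cite{I1981,DZ1993}. For $|q|<1$, let $\nu=-\frac1{2\pi}\ln(1-|q|^2)$ and
\begin{equation}\label{beta}
\beta=\sqrt\nu\,e^{i(\arg q+\arg\Gamma(i\nu)-\pi/4)},\qquad
B=\begin{pmatrix}0&\beta\\ \bar\beta&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
with $\beta=0$ if $q=0$. Put $\hat q=\bar q/(1-|q|^2)$ and $E=z^{-i\nu}e^{iz^2/4}$. The cutoffs $\chi_L,\chi_R$ are the functions of $z$ defined in \eqref{cutoffs}.

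\begin{lemma}[The model solution]\label{modellemma}
There is a smooth $2\times2$ matrix function $S$ on $\{z\ne0:-\pi\le\arg z\le0\}$ with the following properties.
\begin{enumerate}[$(a)$]
\item $\dbar S=-W^0S$, where
$W^0=\begin{pmatrix}0&qE^{-2}\,\dbar\chi_L\\-\hat qE^2\,\dbar\chi_R&0\end{pmatrix}$.
\item $S=\sigma\bar S\sigma$ for real $z\ne0$.
\item $S$ is bounded and $S=I+B/z+O(z^{-2})$ as $z\to\infty$, both uniformly for $q$ in compact subsets of the unit disk.
\item $\det S=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parabolic cylinder function $\mathsf D_\mu(\xi)$ is entire in $(\mu,\xi)$ and real for real arguments. It satisfies \cite[\S\S16.5--16.51]{WW}
\begin{align}
\mathsf D_\mu(\xi)&=\xi^\mu e^{-\xi^2/4}\big(1+O(\xi^{-2})\big),\qquad\xi\to\infty,\quad|\arg\xi|\le5\pi/8,\label{Dasym}\\
\mathsf D_\mu(\xi)&=e^{i\pi\mu}\mathsf D_\mu(-\xi)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{i\pi(\mu+1)/2}\,\mathsf D_{-\mu-1}(-i\xi),\label{Dconn}
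\end{align}
and \eqref{Dasym} is uniform for bounded $\mu$. In terms of $F_{j,\mu}(z)=e^{-i\pi j\mu/4}\mathsf D_\mu(e^{i\pi j/4}z)$, formula \eqref{Dconn} reads
\[
F_{3,\mu}=F_{-1,\mu}+\kappa_\mu F_{1,-\mu-1},\qquad\kappa_\mu=\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{i\pi/4-i\pi\mu/2}.
\]
From $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$ and $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$ we get $\kappa_{-i\nu}=q\bar\beta$ and $\beta\kappa_{-i\nu-1}=q$. Both identities also hold for $q=0$. Define entire row vectors by
\[
\psi_j=(F_{j,-i\nu},\ \beta F_{j,-i\nu-1})\quad(j=-1,3),\qquad
\psi_j=(\bar\beta F_{j,i\nu-1},\ F_{j,i\nu})\quad(j=-3,1,5).
\]
Then $\overline{\psi_j(\bar z)}\sigma=\psi_{-j}(z)$ for $|j|\le3$, and $\psi_5=e^{2\pi\nu}\psi_{-3}$. The connection formula gives $\psi_3=\psi_{-1}+q\psi_1$. Its reflection is $\psi_{-3}=\psi_1+\bar q\psi_{-1}=(1-|q|^2)\psi_1+\bar q\psi_3$, that is, $\psi_5=\psi_1+\hat q\psi_3$. We may therefore define $S$ by either of the expressions
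\[
S=\begin{pmatrix}E^{-1}&0\\0&E\end{pmatrix}
\begin{pmatrix}1&-q\chi_L\\ \hat q\chi_R&1\end{pmatrix}
\begin{pmatrix}\psi_3\\ \psi_1\end{pmatrix}
=\begin{pmatrix}E^{-1}\big[(1-\chi_L)\psi_3+\chi_L\psi_{-1}\big]\\[2pt] E\big[(1-\chi_R)\psi_1+\chi_R\psi_5\big]\end{pmatrix}.
\]

$(a)$ Differentiate the first expression, noting that $\chi_L$ and $\chi_R$ have disjoint supports.

$(b)$ For $z>0$, the rows of $S$ are $E^{-1}\psi_{-1}$ and $E\psi_1$, and $\bar E^{-1}=E$. For $z<0$, they are $E^{-1}\psi_3$ and $e^{2\pi\nu}E\psi_{-3}$, and $\bar E^{-1}=e^{2\pi\nu}E$. In both cases the second row is the conjugate of the first, multiplied by $\sigma$.

$(c)$ In the second expression, each $\psi_j$ occurs only where $|\arg z+\pi j/4|\le5\pi/8$. There \eqref{Dasym} gives $E^{-1}\psi_j=(1,\beta/z)+O(z^{-2})$ for $j=-1,3$, and $E\psi_j=(\bar\beta/z,1)+O(z^{-2})$ for $j=1,5$. On bounded sets, $E^{\pm1}$ and the $\psi_j$ are bounded.

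$(d)$ By the first expression, $\det S$ is the restriction of an entire function. This function is real on $\R$ by $(b)$, and it tends to $1$ in the closed lower half-plane by $(c)$. By reflection and Liouville's theorem, it equals $1$.
\end{proof}

\end{document}
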